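\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\rad}{\mathrm{rad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp scattering for semi-relativistic equations]{The sharp regularity range for small data scattering for the semi-relativistic Yukawa--Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev spaces in which all small solutions of
$$-i\partial_tu+\sqrt{m^2-\Delta}\,u=\Big(\frac{e^{-\mu_0|x|}}{|x|}*|u|^2\Big)u\ \text{ in }\R^{1+3},\qquad m\ge0,\ \mu_0>0,$$
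scatter. For every $m\ge0$, small data scattering holds in $H^s(\R^3)$ if and only if $s\ge\frac12$, and in the radial subspace if and only if $s\ge0$. The endpoint $s=\frac12$ rests on a bilinear estimate in $U^p$ spaces without logarithmic loss. At the radial endpoint the cubic Picard iterate is unbounded, and we use local smoothing and a frequency dependent gauge transform. Below the endpoints there are arbitrarily small solitary waves.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the initial value problem (IVP)
\begin{equation}\label{BS}
\begin{split}
-i\partial_tu+\sqrt{m^2-\Delta}\,u&=(V*|u|^2)u\quad\text{in }\R^{1+3},\\
u(0,\cdot)&=f\in H^s(\R^3),
\end{split}
\end{equation}
with mass parameter $m\ge0$ and the Yukawa potential
$$V(x)=\frac{e^{-\mu_0|x|}}{|x|},\qquad\mu_0>0.$$
It is the screened version of the boson star equation, in which $\mu_0=0$. The $L^2$ norm and the energy
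$$E(u)=\frac12\int\bar u\sqrt{m^2-\Delta}\,u\,dx-\frac14\mathcal D(u),\qquad\mathcal D(u)=\int(V*|u|^2)|u|^2\,dx,$$
are conserved, so $H^{1/2}$ is the energy space. For $m=\mu_0=0$ the equation is invariant under $u\mapsto\la^{3/2}u(\la t,\la x)$, which makes $L^2$ the critical space.

Lenzmann \cite{L07} proved local well-posedness for $s\ge\frac12$, with global existence if the $L^2$ norm is small. For $\mu_0=0$, Herr and Lenzmann \cite{HL14} lowered the local threshold to $s>\frac14$, and to $s>0$ for radial data, while Pusateri \cite{P14} showed that scattering is modified by a logarithmic phase when $m>0$.

For the Yukawa potential, Herr and Tesfahun \cite{HT15} obtained small data scattering if $m>0$ and $s>\frac12$, or if $m\ge0$, $s>0$ and $f$ is radial. Later work assumes $m>0$ and one additional angular derivative. Under these assumptions Yang \cite{Y19} treated $s>\frac14$, and the preprint of Hong \cite[Corollary 1.9]{H22} states the case $s=0$, which includes radial $L^2$ data for $m>0$; see Remark \ref{Rlog}. Without angular assumptions, we know of no earlier scattering result in $H^{1/2}$, and of none in any $H^s$ when $m=0$.

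We settle the question for all $m$ and $s$. Put $S(t)=e^{-it\sqrt{m^2-\Delta}}$. A global solution \emph{scatters} in $H^s$ if $S(-t)u(t)$ converges in $H^s$ as $t\to\pm\infty$.

\begin{theorem}[Main Theorem]\label{Main}
Let $m\ge0$ and $\mu_0>0$. Suppose that
\begin{enumerate}[(a)]
\item $s\ge0$ and $f$ is radial, or
\item $s\ge\frac12$.
\end{enumerate}
There is $\delta>0$ such that, whenever $\norm f_{H^s}<\delta$, the IVP \eqref{BS} has a global solution which scatters in $H^s$. It is unique in all of $C(\R,H^s_\rad)$ in case (a), and in all of $C(\R,H^s)$ in case (b). The map $f\mapsto u$ is continuous from $H^s$ to $L^\infty(\R,H^s)$.

Both ranges are optimal. If $s<\frac12$, there are data in $H^{1/2}$ of arbitrarily small $H^s$ norm whose solutions are global and do not scatter in any Sobolev space. If $s<0$, these data can be chosen radial.
\end{theorem}

The proof only needs smallness in $L^2$ in case (a) with $s\le\frac12$, and in $H^{1/2}$ in case (b). Statements (a) and (b) also hold with $-V$ in place of $V$. The counterexamples use the attractive sign in \eqref{BS}.

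\begin{remark}\label{Rlog}
The radial endpoint is out of reach of Picard iteration. Let $f_N=N^{3/2}\phi(N\cdot)$, where $\phi$ is a radial Schwartz function of unit $L^2$ norm. The group velocity is at most one, so $\norm{|x|S(t)f_N}_{L^2}\le C/N+t$. For $C/N\le t\le1$, three quarters of the mass of $S(t)f_N$ therefore lie in $\{|x|\le4t\}$, and $\mathcal D(S(t)f_N)\gtrsim1/t$. Pairing with $f_N$ gives
$$\Big\|\int_0^1S(-t)\big[(V*|S(t)f_N|^2)S(t)f_N\big]dt\Big\|_{L^2}\ge\int_0^1\mathcal D(S(t)f_N)\,dt\gtrsim\log N$$
for large $N$ and every $m\ge0$. We do not see how to reconcile this with the approach through multilinear estimates in \cite{H22}, and we make no use of that paper.
\end{remark}

As in \cite{HT15}, the non-radial argument applies to the Dirac equation
\begin{equation}\label{Dirac}
(-i\partial_t+\boldsymbol\alpha\cdot D+m\beta)\psi=g\,(V*|\psi|^2)\psi,\qquad\psi:\R^{1+3}\to\C^4,
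\end{equation}
where $D=-i\nabla$, $g\in\C$, and $\boldsymbol\alpha,\beta$ are the Dirac matrices.

\begin{corollary}\label{CorDirac}
Let $m\ge0$, $\mu_0>0$ and $s\ge\frac12$. Small data in $H^s(\R^3,\C^4)$ give rise to global solutions of \eqref{Dirac} which scatter in $H^s$ to free Dirac waves.
\end{corollary}

The proof of (b) uses the function spaces of \cite{HT15} and the cube decomposition of \cite{HL14,HT15}. In \cite{HT15} two factors are placed in $L^2_tL^\infty_x$, which needs $m>0$ and loses $\varepsilon$ derivatives; endpoint estimates of this type fail even in bilinear form \cite{T06}. We instead pair each factor of the density with one of the two remaining functions and apply the $L^2$ estimate of Lemma \ref{Lbil}. For free waves such estimates are classical, see \cite{S08}, and related ones in atomic spaces appear in \cite{CH18}. The point here is that one factor may have arbitrary frequency and lie in $U^4$. The proof uses a bisection in the manner of Rademacher--Menshov and Christ--Kiselev \cite{CK01}.

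For (a), a radial density generates a potential of size $|x|^{-1}$ near the origin, whose only divergent effect is a phase. We obtain a priori bounds by a Kato type local smoothing argument, to which real potentials do not contribute. We then compare two solutions modulo a phase that depends on the frequency. Gauge transforms of this kind and the use of frequency envelopes are familiar from Tao's work on the Benjamin--Ono equation \cite{T04}.

The counterexamples are ground states, constructed as in \cite{FJL07,HL14}. That waves travelling near the speed of light can prevent small data scattering was shown for half-wave equations with power nonlinearities in \cite{BGLV19}.

Section \ref{Snot} introduces the function spaces, and Section \ref{Sest} contains the linear and bilinear estimates. In Section \ref{Smain} we deduce Theorem \ref{Main} from three propositions, which are proved in Sections \ref{Stri}--\ref{Ssol}.

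\section{Notation and function spaces}\label{Snot}

\subsection{Notation}
By scaling we take $\mu_0=1$, and by time reversal we consider only $t\ge0$. Implicit constants may depend on $m$ and $s$, but not on the length of a time interval. We write $\omega(\xi)=\sqrt{m^2+|\xi|^2}$ and $\an x=\sqrt{1+|x|^2}$. On $\R^3$, the operators $P_\la$, $\la=1,2,4,\dots$, are the usual Littlewood--Paley projections, with symbols supported in $\{\la/2\le|\xi|\le2\la\}$ for $\la>1$ and in $\{|\xi|\le2\}$ for $\la=1$.

We use the following facts from \cite{L07}, valid for $m\ge0$ and both signs of $V$. Solutions of \eqref{BS} in $C(I,H^{1/2})$ are unique and conserve the $L^2$ norm. If $f\in H^{1/2}$ and $\norm f_{L^2}$ is less than an absolute constant, the solution is global. We also recall that $\norm{V*(f\bar g)}_{L^\infty}\ls\norm f_{H^{1/2}}\norm g_{H^{1/2}}$, by Kato's inequality.

\subsection{$U^p$ and $V^p$ spaces}
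Consider partitions $-\infty<t_0<\dots<t_K\le\infty$. A $U^p_m$-atom is a function
$$\sum_{k=1}^K\chi_{[t_{k-1},t_k)}(t)S(t)\phi_k\qquad\text{with}\qquad\sum_k\norm{\phi_k}_{L^2}^p=1,$$
and $U^p_m$ is the associated atomic space. The square of the $V^2_m$ norm of $v$ is the supremum over all partitions of $\sum_k\norm{S(-t_k)v(t_k)-S(-t_{k-1})v(t_{k-1})}_{L^2}^2$, where the value at $t=\infty$ is taken to be $0$. Translations in $x$, bounded Fourier multipliers and multiplication by $\chi_{[0,T)}(t)$ are bounded on these spaces.

\begin{proposition}[{\cite[Section 2]{HHK09}}]\label{PUV}
We have $U^2_m\subset U^4_m\subset L^\infty_tL^2_x$ and $U^2_m\subset V^2_m$. Right-continuous functions that vanish for $t<0$ satisfy $\norm v_{U^4_m}\ls\norm v_{V^2_m}$. For $F\in L^1([0,T],L^2)$,
\begin{equation}\label{dual}
\Big\|\chi_{[0,T)}\int_0^tS(t-t')F(t')\,dt'\Big\|_{U^2_m}\ls\sup_{\norm v_{V^2_m}\le1}\Big|\int_0^T\!\!\int F\bar v\,dxdt\Big|.
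\end{equation}
\end{proposition}

In particular, \eqref{dual} also holds with the supremum taken over $\norm v_{U^4_m}\le1$. Let $X^s_T$ be the Banach space of $u\in C([0,T],H^s)$ for which
$$\norm u_{X^s_T}^2=\sum_{\la\ge1}\la^{2s}\norm{\chi_{[0,T)}P_\la u}_{U^2_m}^2<\infty .$$
Then $\norm{S(t)f}_{X^s_T}\ls\norm f_{H^s}$ and $\norm u_{L^\infty_tH^s}\ls\norm u_{X^s_T}$.

\subsection{Radial functions}\label{SSrad}
The map $u\mapsto v(x)=\sqrt{2\pi}\,xu(|x|)$ identifies $H^s_\rad(\R^3)$ with the odd functions in $H^s(\R)$, and it turns $\omega(D)$ into the corresponding operator on $\R$. Averaging $V$ over spheres, we see that \eqref{BS} becomes
\begin{equation}\label{odd}
\partial_tv+i\omega(D)v=iW[v]v,\qquad W[v](x)=\int_\R G(x,y)|v(y)|^2dy,
\end{equation}
where $G(x,y)=e^{-R}\sinh(r)/(Rr)$ with $R=\max(|x|,|y|)$ and $r=\min(|x|,|y|)$. Since $\sinh(r)/r$ is increasing and $0\le\coth r-1/r\le1$,
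\begin{equation}\label{G}
0<G\ls\frac1{R\an R},\qquad|\partial_xG|+|\partial_yG|\ls\frac1{R^2}.
\end{equation}
By Hardy's inequality, $v\mapsto W[v]v$ is continuous from odd $L^2$ functions to $H^{-1}$. This gives a meaning to \eqref{odd} for $v\in C(I,L^2)$.

Let $W(t,x)$ be real and even in $x$. For $\alpha\in\{\frac12,1\}$, let $[W]_\alpha$ be the least $b$ such that
$$|W(t,x)|\le\frac bx,\qquad|W(t,x)-W(t,x')|\le b\,\frac{(x'-x)^\alpha}{x^{1+\alpha}}\qquad(0<x<x')$$
for all $t$ under consideration. Put
$$\norm W_\flat=[W]_{1/2},\qquad\norm W_\sharp=[W]_1+\sup_{t,x}|x|\an x|W(t,x)|.$$
Then $\norm W_\flat\le2\norm W_\sharp$, and \eqref{G} gives
\begin{equation}\label{Wb}
\norm{W[v]}_\sharp\ls\norm v_{L^\infty_tL^2_x}^2 .
\end{equation}

For functions on the line we use a finer frequency decomposition. Let $\eta$ be the constant of Lemma \ref{Lsm} below, let $q=1+\eta$, and let $\la,\mu$ range over $q^\Z$. Choose $0\le\psi\in C_c^\infty(\R)$, supported in $[1/q,q]$, with $\sum_\la\psi(\xi/\la)=1$ for $\xi>0$. Put $\Pi_\la=\psi(D/\la)$ and $v_\la=\Pi_\la v$. If $v$ is odd, then
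$$v(x)=\sum_\la\big(v_\la(x)-v_\la(-x)\big),\qquad\norm v_{H^s}^2\sim\sum_\la\an\la^{2s}\norm{v_\la}_{L^2}^2 .$$
The space $\ell^p_\sigma$ has the norm $\norm{(\an\la^\sigma a_\la)_\la}_{\ell^p}$. On $[0,T]\times\R$ we set, with $\nu_\la=\min(1,\la)$,
$$\norm w_Y=\norm w_{L^\infty_tL^2_x}+\norm w_{L^\infty_xL^2_t},\qquad\norm w_{Y_\la}=\norm w_{L^\infty_tL^2_x}+\nu_\la^{1/2}\norm w_{L^\infty_xL^2_t}.$$

\section{Linear and bilinear estimates}\label{Sest}

\subsection{Estimates in the radial case}
In the next two lemmas, $U(t,x)$ is a bounded real function on $[0,T]\times\R$. The constants do not depend on $U$.

\begin{lemma}\label{Lsm}
There is $\eta\in(0,\frac1{10})$ with the following property. Let $\la>0$, and let $w\in C^1([0,T],L^2(\R))$ have Fourier support in $\{|\xi-\la|\le\eta\la\}$ and solve $\partial_tw+i\omega(D)w=iUw+F$. Then
$$\norm w_{Y_\la}\ls\norm{w(0)}_{L^2}+\nu_\la^{-1/2}\norm F_{L^1_xL^2_t}.$$
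\end{lemma}

\begin{proof}
Let $c=\omega'(\la)\gtrsim\nu_\la$. Take a real $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $k$ be the convolution kernel of the real symbol
$$\big(\omega(\xi)-\omega(\la)-c(\xi-\la)\big)\chi\Big(\frac{\xi-\la}{\eta\la}\Big).$$
We have $|\omega^{(j)}|\le C_jc\la^{1-j}$ on $[\la/2,2\la]$ for $j\ge1$. Hence the symbol is $c\eta^2\la$ times a uniformly smooth bump function at scale $\eta\la$, and $\int|xk(x)|dx\le C_0c\eta$ with an absolute constant $C_0$. The equation gives
$$\partial_t|w|^2+c\,\partial_x|w|^2=2\operatorname{Im}(\bar w\,k*w)+2\operatorname{Re}(\bar wF).$$
Put $E=\norm w_{L^\infty_tL^2_x}$, $N=\norm w_{L^\infty_xL^2_t}$ and $\Phi=\norm F_{L^1_xL^2_t}$. Both $E$ and $N$ are finite, by Bernstein's inequality. Integration over all $x$ yields $E^2\le\norm{w(0)}_{L^2}^2+2N\Phi$.

Next integrate over $[0,T]\times(x_0,\infty)$. Since $k(-x)=\overline{k(x)}$, the part of $\iint\bar w(x)k(x-y)w(y)$ with $x,y>x_0$ is real. Only $x>x_0>y$ contributes, and after integration in time this part is at most $N^2\int|xk|$. Taking the supremum over $x_0$, we find
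$$cN^2\le E^2+2C_0\eta\,cN^2+2N\Phi .$$
The claim follows once $4C_0\eta\le1$.
\end{proof}

\begin{lemma}\label{Ltr}
If $(\partial_t+\partial_x)w=iUw+F+H$, then
$$\norm w_Y\ls\norm{w(0)}_{L^2}+\norm F_{L^1_xL^2_t}+\norm H_{L^1_tL^2_x}.$$
\end{lemma}

\begin{proof}
Integration along characteristics gives $|w(t,x)|\le\mathcal E(x-t)$, where $\mathcal E(y)=|w(0,y)|+\int_0^T(|F|+|H|)(t,y+t)\,dt$. Thus $\norm w_Y\le2\norm{\mathcal E}_{L^2}$. Now apply Minkowski's inequality, after substituting $x=y+t$ in the integral of $|F|$.
\end{proof}

\subsection{Estimates in the non-radial case}
Let $\xi_0\in\R^3$ and $0<r\le|\xi_0|/10$, and put $\mathcal A=r\an{\xi_0}$. Let $\chi$ be a standard real bump function, equal to $1$ on the ball $B(\xi_0,r)$ and supported in $B(\xi_0,2r)$.

\begin{lemma}\label{Lfree}
For all $m\ge0$ and $f,g\in L^2(\R^3)$,
\begin{align}
\norm{S(t)\chi^2(D)}_{L^1\to L^\infty}&\ls\mathcal A/|t|,\label{disp}\\
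\norm{S(t)\chi(D)f\cdot S(t)g}_{L^2(\R^{1+3})}^2&\ls\mathcal A\norm f_{L^2}^2\norm g_{L^2}^2.\label{free}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\xi_0=|\xi_0|e_3$. Write $\xi=(\xi',\xi_3)$ and $M=\sqrt{m^2+\xi_3^2}$. On $B(\xi_0,2r)$ we have $|\xi'|\le2r\le M/4$ and $M\ls\an{\xi_0}$.

Fix $\xi_3$ and substitute $\xi'=r\zeta$. Then $\omega=M+(r^2/M)\phi(\zeta)$, where $\phi$ is uniformly convex and has uniformly bounded derivatives on $\{|\zeta|\le2\}$. By stationary phase, the $\xi'$-integral in the kernel of $S(t)\chi^2(D)$ is $O(M/|t|)$. Integration in $\xi_3$ proves \eqref{disp}.

For \eqref{free}, fix $\zeta\in\R^3$ and let $h(\xi)=\omega(\xi)+\omega(\zeta-\xi)$. A slice $\{\xi_3=\text{const}\}$ of $B(\xi_0,2r)$ is a disc. Since $\omega(\zeta-\cdot)$ is convex, $h-\alpha|\xi'|^2$ is convex on this disc for some $\alpha\gtrsim\an{\xi_0}^{-1}$. In polar coordinates $(\rho,\vartheta)$ centred at the minimum point of $h$ on the closed disc, $h-\alpha\rho^2$ is therefore nondecreasing in $\rho$. So for any interval $I$, the part of the disc where $h\in I$ has area at most $\pi|I|/\alpha$. Consequently
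$$|\{\xi\in B(\xi_0,2r):h(\xi)\in I\}|\ls\mathcal A|I|.$$
By Cauchy--Schwarz and Plancherel's theorem in $t$, this implies
$$\Big\|\int_{B(\xi_0,2r)}e^{-ith(\xi)}F(\xi)\,d\xi\Big\|_{L^2_t}^2\ls\mathcal A\norm F_{L^2}^2 .$$
Take $F(\xi)=\chi(\xi)\hat f(\xi)\hat g(\zeta-\xi)$ and integrate in $\zeta$.
\end{proof}

\begin{lemma}\label{Lbil}
If $\hat f$ is supported in $B(\xi_0,r)$ and $v\in U^4_m$, then
$$\norm{S(t)f\cdot v}_{L^2(\R^{1+3})}\ls\mathcal A^{1/2}\norm f_{L^2}\norm v_{U^4_m}.$$
\end{lemma}

\begin{proof}
Consider functions $v=\sum_{k=1}^N\chi_{I_k}(t)S(t)g_k$ with disjoint intervals $I_k$ and $\norm{g_k}_{L^2}\le1$. Let $B_N$ be the supremum, over such $v$, of the squared norm of
$$\mathcal T:L^2(\R^3)\to L^2(\R^{1+3}),\qquad\mathcal Tf=v\cdot S(t)\chi(D)f.$$
By \eqref{free}, $B_1\ls\mathcal A$. If $v$ has $2N$ pieces, choose a time $t_*$ with $N$ intervals on either side, and split $\mathcal T=\mathcal T_1+\mathcal T_2$ into the parts $t<t_*$ and $t\ge t_*$. Viewing $\mathcal T\mathcal T^*$ as a $2\times2$ block operator, we get $\norm{\mathcal T}^2\le B_N+\norm{\mathcal T_1\mathcal T_2^*}$. For $t<t_*$, estimate \eqref{disp} and $\norm v_{L^\infty_tL^2_x}\le1$ give
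\begin{align*}
\norm{\mathcal T_1\mathcal T_2^*F(t)}_{L^2_x}&=\Big\|v(t)\int_{t_*}^\infty S(t-t')\chi^2(D)[\bar vF](t')\,dt'\Big\|_{L^2_x}\\
&\ls\mathcal A\int_{t_*}^\infty\frac{\norm{F(t')}_{L^2}}{(t'-t_*)+(t_*-t)}\,dt'.
\end{align*}
Hilbert's inequality shows that $\norm{\mathcal T_1\mathcal T_2^*}\ls\mathcal A$. Thus $B_{2N}\le B_N+C\mathcal A$, and so $B_N\ls\mathcal A\log(2N)$.

Now let $v$ be a $U^4_m$-atom. For each $j\ge0$, at most $2^{4j+4}$ of its pieces satisfy $2^{-j-1}<\norm{g_k}_{L^2}\le2^{-j}$. Grouping the pieces accordingly, we obtain
$$\norm{S(t)f\cdot v}_{L^2}^2\ls\sum_{j\ge0}2^{-2j}(j+1)\,\mathcal A\norm f_{L^2}^2\ls\mathcal A\norm f_{L^2}^2.\qedhere$$
\end{proof}

\begin{corollary}\label{Ccube}
Let $\la,\mu\ge1$ be dyadic, and let $Q_n$, $n\in\Z^3$, be the sharp Fourier projection onto $\mu n+[0,\mu)^3$. Then
$$\sum_n\norm{Q_nP_\la u\cdot v}_{L^2(\R^{1+3})}^2\ls\min(\mu,\la)\,\la\,\norm{P_\la u}_{U^2_m}^2\norm v_{U^4_m}^2 .$$
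\end{corollary}

\begin{proof}
First let $P_\la u$ be a free wave. If $\la>1$, the Fourier support of $Q_nP_\la u$ is covered by $O(1)$ balls of radius $\min(\mu,\la)/20$ with centres in $\{\la/2\le|\xi|\le2\la\}$. Apply Lemma \ref{Lbil} and sum in $n$ by orthogonality. If $\la=1$, split into annuli $|\xi|\sim2^{-j}$, each covered by $O(1)$ balls with $\mathcal A\sim2^{-j}$, and sum in $j$. The case of $U^2_m$-atoms follows by adding the squares over the time intervals, and the general case by the triangle inequality.
\end{proof}

\section{Proof of the Main Theorem}\label{Smain}
Define
$$J(u_1,u_2,u_3)(t)=\int_0^tS(t-t')\big[(V*(u_1\bar u_2))u_3\big](t')\,dt',$$
so that \eqref{BS} reads $u=S(t)f+iJ(u,u,u)$. The theorem follows from three propositions.

\begin{proposition}\label{Ptri}
For $m\ge0$ and $s\ge\frac12$, uniformly in $T>0$,
$$\norm{J(u_1,u_2,u_3)}_{X^s_T}\ls\sum_{j=1}^3\norm{u_j}_{X^s_T}\prod_{k\ne j}\norm{u_k}_{X^{1/2}_T}.$$
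\end{proposition}

\begin{proposition}\label{Prad}
There are $\varepsilon_0,T_0>0$ and a matrix $\mathcal R$ with nonnegative entries, bounded on $\ell^2_s$ for $0\le s\le\frac12$, such that the following holds. Let $v,v^1,v^2\in C([0,T],L^2)$ be odd solutions of \eqref{odd} whose $L^\infty_tL^2_x$ norms are at most $\varepsilon_0$.
\begin{enumerate}[(a)]
\item With $a_\mu=\norm{v_\mu(0)}_{L^2}$ and constants $C_\la$ independent of $T$,
$$\norm{v_\la}_{Y_\la}\le(\mathcal Ra)_\la,\qquad\norm{\Pi_\la(W[v]v)}_{L^1_xL^2_t}\le C_\la .$$
\item If $T\le T_0$, then for all $\Lambda\ge1$,
$$\sum_{\la\le\Lambda}\norm{v^1_\la-v^2_\la}_{L^\infty_tL^2_x}^2\ls\log^2(2+\Lambda)\,\norm{v^1(0)-v^2(0)}_{L^2}^2 .$$
\end{enumerate}
\end{proposition}

\begin{proposition}\label{Psol}
Let $0\le c<1$, $\kappa>0$, $L=\omega(D)-cD_3+\kappa$ and $\mathcal L(\phi)=\an{L\phi,\phi}$. There is $0\ne Q\in H^{1/2}(\R^3)$ such that
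$$LQ=(V*|Q|^2)Q,\qquad\mathcal L(Q)\le\frac{\mathcal L(\phi)^2}{\mathcal D(\phi)}\quad\text{for all }0\ne\phi\in H^{1/2}.$$
If $c=0$, the same holds within the class of radial functions.
\end{proposition}

\subsection*{Proof of Theorem \ref{Main}(b)}
Let $f\in H^s$ with $\norm f_{H^{1/2}}<\delta$, and choose $0<\tau\le1$ with $\tau\norm f_{H^s}<\delta$. Equip $X^s_T$ with the norm $\norm u_{X^{1/2}_T}+\tau\norm u_{X^s_T}$. By Proposition \ref{Ptri}, $J$ is a bounded trilinear map for this norm, uniformly in $\tau$ and $T$. For small $\delta$, the map $u\mapsto S(t)f+iJ(u,u,u)$ is therefore a contraction on a ball of radius $C\delta$. Its fixed point depends on $f$ in a locally Lipschitz way, uniformly in $T$. Uniqueness in $C([0,T],H^{1/2})$ holds by \cite{L07}, so we obtain a global solution with $\sup_T\norm u_{X^s_T}<\infty$.

Since $U^2_m\subset V^2_m$, the function $S(-t)u(t)$ has bounded $2$-variation in $H^s$ on $[0,\infty)$. Hence it converges as $t\to\infty$.\qed

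\subsection*{Proof of Theorem \ref{Main}(a)}
For $s>\frac12$ we apply (b); the solution is radial by uniqueness. Let $0\le s\le\frac12$. We work with \eqref{odd} and with data of $L^2$ norm less than $\delta$, where $\delta$ is smaller than $\varepsilon_0$ and than the threshold for global existence in \cite{L07}.

\emph{Existence and uniqueness.} Let $v^n$ be global odd solutions with constant $L^2$ norms less than $\delta$, and suppose that $v^n(0)$ converges in $H^s$. The corresponding sequences $\mathcal Ra^n$ converge in $\ell^2_s$, so Proposition \ref{Prad}(a) gives
\begin{equation}\label{tail}
\lim_{\Lambda\to\infty}\sup_n\sum_{\la>\Lambda}\an\la^{2s}\norm{v^n_\la}_{L^\infty([0,\infty),L^2)}^2=0 .
\end{equation}
Together with Proposition \ref{Prad}(b), this shows that $v^n$ converges in $C([0,T_0],H^s)$. By repetition it converges in $C([0,T],H^s)$ for every $T$.

Apply this to the $H^{1/2}$ solutions issuing from smooth odd approximations of the datum. The limit $v\in C([0,\infty),H^s)$ solves \eqref{odd} and has constant $L^2$ norm. If another odd solution in $C(I,L^2)$ agrees with $v$ at some time, its norm stays below $\varepsilon_0$ for a short time afterwards. It agrees with $v$ there by Proposition \ref{Prad}(b), and uniqueness follows.

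\emph{Scattering.} We have $\partial_t(S(-t)v_\la)=iS(-t)E_\la$ with $E_\la=\Pi_\la(W[v]v)$. Lemma \ref{Lsm} for free waves and duality give
$$\norm{S(-t_2)v_\la(t_2)-S(-t_1)v_\la(t_1)}_{L^2}\ls\nu_\la^{-1/2}\norm{E_\la}_{L^1_xL^2_t([t_1,\infty))}\qquad(t_1<t_2).$$
The right side tends to $0$ as $t_1\to\infty$, by Proposition \ref{Prad}(a) and dominated convergence. Since $\mathcal Ra\in\ell^2_s$, it follows that $S(-t)v(t)$ converges in $H^s$ to some $\phi^+$.

\emph{Continuity.} Let $v^n(0)\to v(0)$ in $H^s$. We know that $v^n\to v$ locally uniformly in time. By \eqref{tail}, it remains to show that $S(-t_n)v^n(t_n)\to\phi^+$ in $L^2$ whenever $t_n\to\infty$. Let $g$ be odd with $\hat g\in C_c^\infty(\R\setminus\{0\})$. By non-stationary phase and oddness, $|S(t)g|\ls_g|x|t^{-2}$ for $|x|\le c_gt$ and $t\ge1$, with some $c_g>0$. Hence \eqref{Wb} gives
$$\Big|\frac d{dt}\an{S(-t)v^n(t),g}\Big|\ls\big\||x|^{-1}\an x^{-1}S(t)g\big\|_{L^2}\ls_gt^{-2},$$
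uniformly in $n$. Thus $S(-t_n)v^n(t_n)\rightharpoonup\phi^+$. The convergence is strong, because the norms $\norm{v^n(0)}_{L^2}$ tend to $\norm{v(0)}_{L^2}=\norm{\phi^+}_{L^2}$.\qed

\subsection*{Proof of the optimality in Theorem \ref{Main}}
With $Q$ as in Proposition \ref{Psol}, $u(t,x)=e^{i\kappa t}Q(x-cte_3)$ solves \eqref{BS}. Choose $g$ with $\hat g\in C_c^\infty(\R^3\setminus\{0\})$ and $\an{Q,g}\ne0$. Then $|\an{u(t),g(\cdot-cte_3)}|$ is a nonzero constant. For a free wave in any $H^\sigma$ the same pairing tends to $0$, by dispersive decay and density. So $u$ does not scatter, and it remains to make $Q$ small. Fix a radial $\phi_0\ne0$ with $\hat\phi_0\in C_c^\infty(B(0,1))$, and let $N\to\infty$.

For $s<\frac12$, take $c=1-N^{-2}$, $\kappa=N^{-1}$ and $\phi=e^{iNx_3}\phi_0$. On the support of $\hat\phi$ we have $\omega(\xi)-c\xi_3\ls N^{-1}$, while $\mathcal D(\phi)=\mathcal D(\phi_0)$. Hence $\mathcal L(Q)\ls N^{-2}$. The symbol of $L$ is at least $N^{-2}|\xi|+N^{-1}$, so
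$$\norm Q_{L^2}^2\ls N^{-1},\qquad\norm Q_{H^{1/2}}\ls1 .$$
By interpolation, $\norm Q_{H^s}\to0$.

For $s<0$, take $c=0$, $\kappa=N$, $\phi=N^{3/2}\phi_0(N\cdot)$ and $Q$ radial. Then $\mathcal L(\phi)\ls N$ and $\mathcal D(\phi)\gtrsim N$. Thus $\mathcal L(Q)\ls N$, and so $\norm Q_{L^2}\ls1$. By the equation, \eqref{Wb} and Hardy's inequality,
$$\norm Q_{H^{-1}}\le N^{-1}\norm{(V*|Q|^2)Q}_{H^{-1}}\ls N^{-1}.$$
Again $\norm Q_{H^s}\to0$ by interpolation.\qed

\section{Proof of Proposition \ref{Ptri}}\label{Stri}
We extend the $u_j$ by zero outside $[0,T)$ and drop the subscript $T$. Write $u_{j,\la}=P_\la u_j$ and $V_\mu=P_\mu V$. Since $\hat V=4\pi\an\xi^{-2}$, we have $\norm{V_\mu}_{L^1}\ls\mu^{-2}$. Let $w_\mu$ be the best constant in
$$\Big|\iint[V_\mu*(u_1\bar u_2)]\,w\bar v\,dxdt\Big|\le w_\mu\norm w_{U^4_m}\norm v_{U^4_m}.$$
We claim that, for every $\sigma\ge\frac12$,
\begin{equation}\label{wmu}
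w_\mu\ls\mu^{-\frac12-\sigma}\big(\norm{u_1}_{X^\sigma}\norm{u_2}_{X^{1/2}}+\norm{u_1}_{X^{1/2}}\norm{u_2}_{X^\sigma}\big).
\end{equation}

Decompose $u_{1,\la_1}$ and $u_{2,\la_2}$ with the projections $Q_n$ of Corollary \ref{Ccube}. Only pairs of cubes with $|n-n'|\ls1$ survive the convolution with $V_\mu$. With $\tau_y$ denoting translation by $y$, we therefore have
\begin{align*}
&\Big|\iint[V_\mu*(u_{1,\la_1}\bar u_{2,\la_2})]\,w\bar v\,dxdt\Big|\\
&\quad\le\int|V_\mu(y)|\sum_{|n-n'|\ls1}\norm{\tau_yQ_nu_{1,\la_1}\cdot w}_{L^2}\norm{\tau_yQ_{n'}u_{2,\la_2}\cdot v}_{L^2}\,dy\\
&\quad\ls\mu^{-2}\prod_{j=1}^2\Big[\big(\min(\mu,\la_j)\la_j\big)^{1/2}\norm{u_{j,\la_j}}_{U^2_m}\Big]\norm w_{U^4_m}\norm v_{U^4_m}.
\end{align*}
By symmetry, let $\la_1\le\la_2$. The integral vanishes unless $\la_1\sim\la_2\gg\mu$ or $\la_2\sim\mu$. These two cases contribute to $w_\mu$ at most a constant times
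$$\mu^{-1}\sum_{\la_1\sim\la_2\gg\mu}\la_2\norm{u_{1,\la_1}}_{U^2_m}\norm{u_{2,\la_2}}_{U^2_m}\quad\text{and}\quad\mu^{-1}\sum_{\la_1\le\la_2\sim\mu}\la_1\norm{u_{1,\la_1}}_{U^2_m}\norm{u_{2,\la_2}}_{U^2_m}.$$
By Cauchy--Schwarz, both are $\ls\mu^{-\frac12-\sigma}\norm{u_1}_{X^{1/2}}\norm{u_2}_{X^\sigma}$. This proves \eqref{wmu}.

If $\mu\le\la/16$, only frequencies $\la_3\sim\la$ of $u_3$ contribute to $P_\la[(V_\mu*(u_1\bar u_2))u_3]$. Also $\norm{u_3}_{U^4_m}\ls\sum_{\la_3}\norm{u_{3,\la_3}}_{U^2_m}\ls\norm{u_3}_{X^{1/2}}$. So Proposition \ref{PUV} gives
$$\norm{\chi_{[0,T)}P_\la J}_{U^2_m}\ls\sum_\mu w_\mu\sum_{\la_3\sim\la}\norm{u_{3,\la_3}}_{U^2_m}+\sum_{\mu>\la/16}w_\mu\norm{u_3}_{X^{1/2}}.$$
Use \eqref{wmu} with $\sigma=\frac12$ in the first term and with $\sigma=s$ in the second. Multiplying by $\la^s$ and taking the $\ell^2$ norm in $\la$ gives the estimate. Each $P_\la J$ is continuous in time, so $J\in C([0,T],H^s)$.\qed

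\begin{proof}[Proof of Corollary \ref{CorDirac}]
The bounded multipliers $\frac12\big(I\pm\omega(D)^{-1}(\boldsymbol\alpha\cdot D+m\beta)\big)$ turn \eqref{Dirac} into a system with the propagators $S(\pm t)$. Complex conjugation interchanges the two propagators and does not change $|uv|$. Hence Corollary \ref{Ccube}, and with it Proposition \ref{Ptri}, holds for every choice of signs. The contraction argument of Section \ref{Smain} applies.
\end{proof}

\section{Proof of Proposition \ref{Prad}}\label{Srad}
We use the notation of Section \ref{SSrad}. Fix a real $\tilde\psi\in C_c^\infty(\frac12,2)$ equal to $1$ on $[1/q,q]$. Let $k_\la$ and $\tilde k_\la$ be the convolution kernels of $\Pi_\la$ and $\tilde\Pi_\la=\tilde\psi(D/\la)$, and put
$$K_\la(x,p)=\tfrac12\big(k_\la(x-p)-k_\la(x+p)\big),\qquad L_\mu(p,y)=\tilde k_\mu(p-y)-\tilde k_\mu(-p-y).$$
Both are odd in $p$. For odd $h$ and $v$,
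$$\Pi_\la h(x)=\int K_\la(x,p)h(p)\,dp,\qquad v(p)=\sum_\mu\int L_\mu(p,y)v_\mu(y)\,dy .$$
For an even potential $W$ and an even function $g$, define the truncation $W^\la(t,x)=W(t,\max(|x|,1/\la))$ and the kernels
\begin{align*}
T_{\la\mu}[W](t,x,y)&=\int K_\la(x,p)\big(W(t,p)-W^\la(t,x)\big)L_\mu(p,y)\,dp,\\
S_{\la\mu}[g](x,y)&=\int\overline{L_\la(p,x)}\,g(p)L_\mu(p,y)\,dp .
\end{align*}
A solution of \eqref{odd} then satisfies, with $W=W[v]$,
\begin{equation}\label{loc}
\partial_tv_\la+i\omega(D)v_\la=iW^\la v_\la+i\sum_\mu\int T_{\la\mu}[W]\,v_\mu(t,y)\,dy .
\end{equation}
The series converges pointwise, since $p\mapsto K_\la(x,p)(W(t,p)-W^\la(t,x))$ is in $L^2$. Moreover,
\begin{equation}\label{dens}
\int g|v|^2dx=\sum_{\la,\mu}\iint S_{\la\mu}[g](x,y)\,\overline{v_\la(x)}v_\mu(y)\,dxdy .
\end{equation}

Let $\mathcal G$ be the set of real even functions with $|g|\le1$ and $|g(y)-g(y')|\le((y'-y)/y)^{1/2}$ for $0<y<y'$. Put $\theta_{\la\mu}=\min(\la/\mu,\mu/\la)$ and
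\begin{align*}
\gamma_{\la\mu}&=\theta_{\la\mu}^{1/2}\log(2/\theta_{\la\mu})\min\Big(\frac{\an\la}{\an\mu},\frac{\an\mu}{\an\la}\Big)^{1/2},\\
\ell_{\la\mu}(x,y)&=\log(2+\la|x-y|)+|\log(\la/\mu)|.
\end{align*}
The following lemma is proved in Section \ref{Sker}.

\begin{lemma}\label{Lker}
For all $\la,\mu\in q^\Z$:
\begin{enumerate}[(a)]
\item $\iint\sup_t|T_{\la\mu}[W]|\,dxdy\ls\norm W_\sharp(\nu_\la\nu_\mu)^{1/2}\gamma_{\la\mu}$.
\item $\iint\sup_t|T_{\la\mu}[W]|\,\ell_{\la\mu}\,dxdy\ls\norm W_\flat\,\theta_{\la\mu}^{1/4}$.
\item For $g\in\mathcal G$, the operator with kernel $|S_{\la\mu}[g]|\,\ell_{\la\mu}$ has norm $\ls\theta_{\la\mu}^{1/8}$ on $L^2(\R)$.
\end{enumerate}
\end{lemma}

By Minkowski's inequality, the double integral in (a) bounds the norm of the associated operator from $L^\infty_yL^2_t$ to $L^1_xL^2_t$, and likewise in (b).

\subsection{Proof of Proposition \ref{Prad}(a)}
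Let $A_\la=\norm{v_\la}_{Y_\la}$ and $\Gamma=(\gamma_{\la\mu})$. For $|\sigma|\le\frac12$ we have $\an\la^\sigma\gamma_{\la\mu}\an\mu^{-\sigma}\le\theta_{\la\mu}^{1/2}\log(2/\theta_{\la\mu})$. So $\Gamma$ is bounded on $\ell^2_\sigma$ and on $\ell^\infty_\sigma$, uniformly in such $\sigma$. Bernstein's inequality gives $A_\la\ls_T\an\la^{1/2}$, that is, $A\in\ell^\infty_{-1/2}$.

Apply Lemma \ref{Lsm} to \eqref{loc} with $U=W^\la$. By \eqref{Wb} and Lemma \ref{Lker}(a),
$$A\le Ca+C\varepsilon_0^2\,\Gamma A$$
componentwise, with $C$ independent of $T$. Choose $\varepsilon_0$ so small that $C\varepsilon_0^2\Gamma$ has norm at most $\frac12$ on all the above spaces. Iterating the inequality in $\ell^\infty_{-1/2}$ yields $A\le\mathcal Ra$, where $\mathcal R=C\sum_{n\ge0}(C\varepsilon_0^2\Gamma)^n$.

Finally, the right side of \eqref{loc} equals $i\Pi_\la(Wv)$, and $\sup_t|W^\la|$ is integrable in $x$ by \eqref{Wb}. The second bound therefore follows from the first and Lemma \ref{Lker}(a).\qed

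\subsection{Proof of Proposition \ref{Prad}(b)}
Let $T\le1$, $W_j=W[v^j]$, $Z=W_1-W_2$ and $b=\norm Z_\flat$, which is finite by \eqref{Wb}. Put $N_\la=\norm{v^1_\la}_Y+\norm{v^2_\la}_Y$. Part (a), together with Bernstein's inequality for $\la\le1$, gives $\norm N_{\ell^2}\ls\varepsilon_0$. Define
$$\Theta_\la(t,x)=\int_0^tZ^\la(t',x-t+t')\,dt',\qquad e_\la=v^1_\la-e^{i\Theta_\la}v^2_\la,\qquad d_\la=\norm{e_\la}_Y .$$
Note that $d_\la\le N_\la$ and $(\partial_t+\partial_x)\Theta_\la=Z^\la$.

\subsubsection{The phases}
We claim that
\begin{equation}\label{phase}
|\Theta_\la(t,x)|\ls b\log(2+\la),\qquad|\Theta_\la(t,x)-\Theta_\mu(t,y)|\ls b\,\ell_{\la\mu}(x,y).
\end{equation}
The first bound follows from $|Z^\la(t',p)|\le b\min(\la,1/|p|)$.

For the second, let $h=|x-y|$, and compare $\Theta_\la(t,x)$ with $\Theta_\la(t,y)$ using $p=x-t+t'$ as the variable of integration. The region $|p|\le2h$ contributes $O(b\log(2+\la h))$, by the size bound. In the region $|p|>2h$ the integrands differ by $O(bh^{1/2}|p|^{-3/2})$, which contributes $O(b)$.

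It remains to change the frequency. If $\mu<\la$, then $Z^\la-Z^\mu$ is supported in $\{|p|\le1/\mu\}$ and bounded by $2b\min(\la,1/|p|)$. Hence $|\Theta_\la-\Theta_\mu|\ls b(1+\log(\la/\mu))$. The case $\mu>\la$ is symmetric, and \eqref{phase} follows.

\subsubsection{The differences}
On the Fourier support of $v^j_\la$ we have $i\omega(D)=\partial_x+iB_\la$, where $B_\la=(\omega(D)-D)\tilde\Pi_\la$ has norm $\ls\an\la^{-1}$ on $L^2$. From \eqref{loc} we obtain
$$(\partial_t+\partial_x)e_\la=iW_1^\la e_\la+iF_\la-iH_\la,$$
where $H_\la=B_\la e_\la+[B_\la,e^{i\Theta_\la}-1]v^2_\la$ and, suppressing $t$,
\begin{align*}
F_\la(x)=\sum_\mu\int\Big(&T_{\la\mu}[W_1]\,e_\mu(y)+T_{\la\mu}[W_1]\big(e^{i\Theta_\mu(y)}-e^{i\Theta_\la(x)}\big)v^2_\mu(y)\\
&+e^{i\Theta_\la(x)}T_{\la\mu}[Z]\,v^2_\mu(y)\Big)dy .
\end{align*}
Since $\ell_{\la\mu}\ge\log2$, Lemma \ref{Lker}(b) and \eqref{phase} give
$$\norm{F_\la}_{L^1_xL^2_t}\ls\sum_\mu\theta_{\la\mu}^{1/4}(\varepsilon_0^2d_\mu+bN_\mu),\qquad\norm{H_\la}_{L^1_tL^2_x}\ls T(d_\la+bN_\la).$$
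By Lemma \ref{Ltr} and Schur's test,
\begin{equation}\label{d}
\norm d_{\ell^2}\ls\norm{v^1(0)-v^2(0)}_{L^2}+(\varepsilon_0^2+T)\norm d_{\ell^2}+\varepsilon_0b .
\end{equation}

\subsubsection{The potentials}
Let $x>0$ and $0<h\le x$. The functions
$$g_1(y)=xG(x,y),\qquad g_2(y)=x^{3/2}h^{-1/2}\big(G(x+h,y)-G(x,y)\big)$$
lie in a fixed multiple of $\mathcal G$. Indeed, let $0<y<y'$ and $R=\max(x,y)$. Then \eqref{G} gives $|g_1|+|g_2|\ls1$ and
\begin{align*}
|g_1(y)-g_1(y')|&\ls\min\Big(1,\frac{y'-y}y\Big),\\
|g_2(y)-g_2(y')|&\ls\frac{x^{3/2}\min(h,y'-y)}{h^{1/2}R^2}\le\Big(\frac{y'-y}y\Big)^{1/2}.
\end{align*}
For increments $h>x$, the H\"older bound in the definition of $\norm Z_\flat$ follows from the size bound. Therefore
$$b\ls\sup_t\sup_{g\in\mathcal G}\Big|\int g\big(|v^1(t)|^2-|v^2(t)|^2\big)dy\Big|.$$
Only differences of phases enter this expression. More precisely, by \eqref{phase},
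\begin{align*}
\big|\overline{v^1_\la(x)}v^1_\mu(y)-\overline{v^2_\la(x)}v^2_\mu(y)\big|\ls{}&|e_\la(x)||v^1_\mu(y)|+|v^2_\la(x)||e_\mu(y)|\\
&+b\,\ell_{\la\mu}(x,y)|v^2_\la(x)||v^2_\mu(y)|.
\end{align*}
Now \eqref{dens}, Lemma \ref{Lker}(c) and Schur's test yield
\begin{equation}\label{b}
b\ls\varepsilon_0\norm d_{\ell^2}+\varepsilon_0^2b .
\end{equation}

If $\varepsilon_0$ and $T_0$ are small, \eqref{d} and \eqref{b} imply $\norm d_{\ell^2}+b\ls\norm{v^1(0)-v^2(0)}_{L^2}$. The first bound in \eqref{phase} gives
$$\norm{v^1_\la-v^2_\la}_{L^\infty_tL^2_x}\ls d_\la+b\log(2+\la)N_\la,$$
and the proof is complete.\qed

\section{Proof of Lemma \ref{Lker}}\label{Sker}
We suppress $t$, since all bounds are uniform in it. Write $X=\an{\la(|x|-|p|)}$ and $X'=\an{\mu(|y|-|p|)}$. Rapid decay, together with the mean value theorem for small $|p|$, gives
\begin{equation}\label{KL}
\begin{aligned}
|K_\la(x,p)|+|L_\la(p,x)|&\ls\min(1,\la|p|)\,\la X^{-10},\\
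|K_\mu(y,p)|+|L_\mu(p,y)|&\ls\min(1,\mu|p|)\,\mu X'^{-10}.
\end{aligned}
\end{equation}
If $\mu>4\la$, then $\int K_\la(x,p)L_\mu(p,y)\,dp=0$, because the Fourier supports in $p$ are disjoint. In that case we may replace $W^\la(x)$ by $W^\mu(y)$ in the definition of $T_{\la\mu}$, which exchanges the roles of $(\la,x)$ and $(\mu,y)$. Moreover, $\ell_{\la\mu}(x,y)\sim\ell_{\mu\la}(y,x)$ and $|S_{\la\mu}(x,y)|=|S_{\mu\la}(y,x)|$. So we assume $\mu\le4\la$ throughout.

Then $2+\la|x-y|\ls\an{\la p}X(\la/\mu)X'$ for every $p$, and hence
\begin{equation}\label{ell}
\ell_{\la\mu}(x,y)\ls(\la/\mu)^{1/8}\an{\la p}^{1/8}XX'.
\end{equation}
Next, $W-W^\la$ is supported in $\{|p|\le1/\la\}$, where it is at most $2[W]_\alpha/|p|$. Also
$$\max\big(\min(|x|,|p|),1/\la\big)\gtrsim\la^{-1}\an{\la p}/X .$$
Applying the H\"older bound to $W^\la(p)-W^\la(x)$, we obtain, for $\alpha\in\{\frac12,1\}$,
\begin{equation}\label{comm}
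\min(1,\la|p|)\,|W(p)-W^\la(x)|\ls[W]_\alpha\,\la\an{\la p}^{-1-\alpha}X^3 .
\end{equation}

\subsection{Proof of Lemma \ref{Lker}(a)}
We claim that
$$\min(1,\la|p|)\,|W(p)-W^\la(x)|\ls\norm W_\sharp\frac{\nu_\la X^3}{|p|\an{\la p}}.$$
For $\la\ge1$ this follows from \eqref{comm} with $\alpha=1$. For $\la<1$ we estimate the two terms separately, using
$$|W(p)|\le\frac{\norm W_\sharp}{|p|\an p},\qquad|W^\la(x)|\ls\norm W_\sharp\frac{\la^2}{\an{\la x}^2}\ls\norm W_\sharp\frac{\la^2X^2}{\an{\la p}^2}.$$
Integrating in $x$ and $y$ with the help of \eqref{KL}, we bound the left side of (a) by a constant times
$$\norm W_\sharp\,\nu_\la\int\frac{\min(1,\mu|p|)}{|p|\an{\la p}}\,dp\ls\norm W_\sharp\,\nu_\la\,\frac\mu\la\log\Big(2+\frac\la\mu\Big).$$
This is the claim, because $\nu_\la/\nu_\mu\sim(\la/\mu)\an\mu/\an\la$.

\subsection{Proof of Lemma \ref{Lker}(b)}
By \eqref{KL}, \eqref{ell} and \eqref{comm} with $\alpha=\frac12$, the left side is at most a constant times
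$$\norm W_\flat\Big(\frac\la\mu\Big)^{1/8}\int\la\an{\la p}^{-11/8}\min(1,\mu|p|)\,dp\ls\norm W_\flat\Big(\frac\la\mu\Big)^{1/8}\Big(\frac\mu\la\Big)^{3/8}=\norm W_\flat\Big(\frac\mu\la\Big)^{1/4}.$$

\subsection{Proof of Lemma \ref{Lker}(c)}
Write $g(p)=g(x)+(g(p)-g(x))$. Positive and negative frequencies are orthogonal, so the first term contributes $2g(x)$ times the kernel of $\tilde\Pi_\la\tilde\Pi_\mu$. This kernel vanishes unless $\la\sim\mu$, in which case it is $O(\la\an{\la(x-y)}^{-10})$. Its modulus multiplied by $\ell_{\la\mu}$ therefore defines a bounded operator on $L^2$.

For the second term we use
$$|g(p)-g(x)|\ls\an{\la p}^{-1/2}X .$$
This is trivial if $\la|p|\le1$ or $||x|-|p||\ge|p|/2$, and otherwise it follows from the H\"older condition. By \eqref{KL} and \eqref{ell}, the contribution to $|S_{\la\mu}|\ell_{\la\mu}$ is at most a constant times
$$\Big(\frac\la\mu\Big)^{1/8}\int\la X^{-8}\,\an{\la p}^{-3/8}\,\mu X'^{-9}\,dp .$$
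By Young's inequality, the kernel $\mu X'^{-9}$ maps $L^2$ to $L^4$ with norm $\ls\mu^{1/4}$, and $\la X^{-8}$ is bounded on $L^2$. Since $\norm{\an{\la p}^{-3/8}}_{L^4}\ls\la^{-1/4}$, the operator norm is $\ls(\la/\mu)^{1/8}(\mu/\la)^{1/4}=(\mu/\la)^{1/8}$.\qed

\section{Proof of Proposition \ref{Psol}}\label{Ssol}
For fixed $c$ and $\kappa$ we have $\mathcal L(\phi)\sim\norm\phi_{H^{1/2}}^2$. Let $B$ run over the unit lattice cubes. The Hardy--Littlewood--Sobolev inequality, the decay of $V$ and the local Sobolev embedding give
\begin{equation}\label{cc}
\mathcal D(\phi)\ls\sum_B\norm\phi_{L^{12/5}(B)}^4\ls\norm\phi_{H^{1/2}}^2\sup_B\norm\phi_{L^{12/5}(B)}^2 .
\end{equation}
In particular, $I=\inf\{\mathcal L(\phi):\mathcal D(\phi)=1\}$ is positive, and $\mathcal L\ge I\mathcal D^{1/2}$ by homogeneity.

Let $\phi_n$ be a minimizing sequence. By \eqref{cc} and Rellich's theorem, after translations and passage to a subsequence, $\phi_n\rightharpoonup\phi\ne0$ in $H^{1/2}$. In the radial problem no translations are needed. Indeed, the cubes on which $\norm{\phi_n}_{L^{12/5}(B)}\gtrsim1$ stay in a bounded set, since a distant cube has many disjoint rotated copies.

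Put $r_n=\phi_n-\phi$. Then $\bar\phi r_n\to0$ strongly and $|r_n|^2\to0$ weakly in $L^{6/5}$. As $\mathcal D$ is a bounded quadratic form of the density in $L^{6/5}$, we get
$$1=\mathcal D(\phi)+\mathcal D(r_n)+o(1),\qquad I=\mathcal L(\phi)+\mathcal L(r_n)+o(1).$$
It follows that
$$I\ge\mathcal L(\phi)+I(1-\mathcal D(\phi))^{1/2}\ge I\big(\mathcal D(\phi)^{1/2}+(1-\mathcal D(\phi))^{1/2}\big).$$
Since $\mathcal D(\phi)>0$, this forces $\mathcal D(\phi)=1$ and $\mathcal L(\phi)=I$.

The Euler--Lagrange equation is $L\phi=I(V*|\phi|^2)\phi$. It also holds in the radial problem, because both sides are then radial. The function $Q=I^{1/2}\phi$ solves the required equation and satisfies $\mathcal L(Q)=I^2=\inf\mathcal L^2/\mathcal D$.\qed

\end{document}
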